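\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{Th}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\partial}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cN}{{\cal N}}
\newcommand{\gB}{{\mathfrak B}}
\newcommand{\gE}{{\mathfrak E}}
\newcommand{\gS}{{\mathfrak S}}

\begin{document}

\title{Completeness of the Vectorial Darboux Transformation\\
for the Gel'fand-Dickey I Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the localized solutions of the Gel'fand-Dickey I hierarchies:
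the real potentials $u\in H^\infty(\R^2)$ whose non-stationary
Schr\"odinger operator commutes with a differential operator of order $n$
with bounded coefficients. For every $n$ we prove that $u$ is a vectorial
Darboux transform of the vacuum, given by a Gram determinant of heat
quasipolynomials. In particular it is a rational multi-lump. When the
asymptotic symbol of the commuting operator has a degenerate critical
point on the imaginary axis, we also require $u\in L^{3/2}$. We then
classify these solutions. They form affine cells labelled by core
partitions, one partition for each critical point of the symbol in the
right half-plane, and their $L^2$ norm is quantized.
\end{abstract}

\section{Introduction}

The Gel'fand-Dickey (GD) hierarchies describe the solutions of the
Kadomtsev-Petviashvili (KP) hierarchy that are at rest under a combination
of its flows. In the real form KPI, where $t_2=iy$, this says that the
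non-stationary Schr\"odinger operator
\[
\cH=i\D_y+\D^2+u(x,y),\qquad \D=\D_x,
\]
commutes with a differential operator $\cL=\D^n+\dotsb$ in $x$. The
resulting systems are called GDI. For $n=3$ one gets the Boussinesq I
equation, which governs the travelling waves of KPI. The higher orders are
two-dimensional counterparts of the stationary equations of the
Korteweg-de Vries (KdV) hierarchy.

Liu and Ma\~nas \cite{lm} constructed vectorial Darboux transformations
for the KP hierarchy, and gave sufficient conditions for them to preserve
the GD reduction, the KPI reality condition and the absence of
singularities. Applied to the vacuum, with heat quasipolynomials as data,
their construction gives Gram determinants that include the lump of
\cite{mz} and the higher lumps of \cite{jt,av}. Chakravarty and Zowada
\cite{cz} have organized the determinants with a single spectral parameter
by partitions. Related families for the Boussinesq equation appear in
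\cite{gps}.

Our subject is the converse question: does the construction give every
localized solution? The algebraic classifications of Krichever \cite{k} and
Wilson \cite{w}, and those for the GD hierarchies in \cite{il,kvl}, start
from solutions already known to be rational. The closest result without
that assumption is due to Liu, Wei and Yang \cite{lwy} and concerns $n=3$.
Using inverse scattering for a third order operator, they prove that a
real Boussinesq solution decaying like some power of the distance is
rational, with a $\tau$-function of degree $j(j+1)$. We know of no result
of this kind for $n>3$. For the corresponding one-dimensional question see
\cite{an}.

We treat all orders at once. Suppose that $u$ is real and square integrable
with all its derivatives, and that the coefficients of $\cL$ are bounded
with all their derivatives. We shall see that $\cL$ then tends at infinity
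to an operator $P(\D)$ with constant coefficients. Assume either that the
zeros of $P'$ on the imaginary axis, if any, are simple, or that
$u\in L^{3/2}(\R^2)$. We prove the following.
\begin{enumerate}
\item The potential is $u=2\D^2\ln\det\int_{-\infty}^x b\otimes b^\dagger$,
where $b$ is a vector of heat quasipolynomials and $P(\D)b=Lb$ for a
constant matrix $L$. Thus the transformation of \cite{lm} gives all these
solutions (Theorem \ref{main}).
\item Let $k_a$ be the zeros of $P'$ with $\re k_a>0$, and $m_a-1$ their
multiplicities. The solutions form affine cells of explicit dimension, one
for each choice of an $m_a$-core partition $\lambda_a$ at every $k_a$. On
such a cell $\int u^2=16\pi\sum_a|\lambda_a|\re k_a$
(Theorem \ref{cells}).
\item A real $u\in H^\infty\cap L^{3/2}$ is a multi-lump if and only if
$\cH$ has a commuting operator $\cL$ of this kind, of some positive order
(Corollary \ref{char}).
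\end{enumerate}
No pointwise rate of decay is assumed. The resonant case, in which the
linearized system has bounded oscillating solutions, is included. We do not
know whether the hypothesis $u\in L^{3/2}$ can be dropped when $P'$ has a
multiple imaginary zero.

The proof uses a perturbation determinant $\Delta(k)$ for $\cH$. For every
real potential $|\Delta|\le1$ in a half-plane, while for a GDI solution
$\Delta$ is a finite Blaschke product. Such products are extremal, and this
forces the gradient of $\Delta$ with respect to $u$, and then the wave
function, to be rational in $k$. The use of a determinant and of the
extremality of Blaschke products is modelled on the work of Killip and
Vi\c{s}an on KdV multisolitons \cite{kv}. The bound $|\Delta|\le 1$ is a
relative of the paramagnetic inequality for fermion determinants
\cite{bfs}. The Green function that we use is the standard one of KPI
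scattering theory \cite{z}, but we do not need the inverse problem.

In \S2 we construct wave functions for large $|\re k|$, and in \S3 the
determinant. The GDI condition is exploited in \S4, which ends with an
intertwining differential operator. In \S5 we identify this operator with a
vectorial Darboux transformation and give the classification.

\section{Wave functions for localized potentials}

We write $z=(x,y)$, and $\int$ without limits is the integral over $\R^2$.
Let $H^\infty=\bigcap_sH^s(\R^2)$, and let $C_b^\infty$ be the space of
functions bounded with all their derivatives. Differential operators act in
$x$ unless $\D_y$ is displayed, and $\dagger$ is the formal adjoint. For a
function of $k=\kappa+i\nu$ we put $f^\sharp(k)=\overline{f(-\bar k)}$, so
that $P(\D)^\dagger=P^\sharp(\D)$.

\begin{defi}
A localized GDI solution of order $n\ge1$ consists of a real
$u\in H^\infty$ and a monic differential operator $\cL$ of order $n$, with
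coefficients in $C_b^\infty$, such that
\[
[\cH,\cL]=0,\qquad \cL^\dagger=(-1)^n\cL .
\]
\end{defi}

The operator $\cH_0=i\D_y+\D^2$ annihilates $e_k=\exp(kx+ik^2y)$. The
conjugated operator $\cD_k=e_k^{-1}\cH_0e_k=i\D_y+\D^2+2k\D$ has symbol
\[
\sigma_k(\zeta)=-\eta-\xi^2+2ik\xi,\qquad \zeta=(\xi,\eta).
\]
For $\kappa\ne0$ it vanishes only at $\zeta=0$, and
$|\sigma_k|\ge2|\kappa\xi|$. Hence the Fourier multiplier $T_k$ with symbol
$i\xi/\sigma_k$ has norm at most $1/(2|\kappa|)$ on each $H^s$. It is
holomorphic in $k$, and $2kT_k\to1$ strongly as $k\to+\infty$. We denote by
$T_k^t$ its transpose for the pairing $\int fh$.

Fix a ball of $H^3$ centred at $0$ and containing the real potentials under
consideration. Put $U=\{|\kappa|>\kappa_0\}$, with $\kappa_0$ large in
terms of its radius, and let $U_+$ be the right half of $U$. The first
equation below is the Miura transformation of the KP equation.

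\begin{lemma}\label{wave}
Let $u\in H^\infty$ be real and $k\in U$.
\begin{enumerate}
\item[(i)] The equations
\[
\chi=-T_k(u+\chi^2),\qquad g=1-2T_k^t(\chi g)
\]
have solutions with $\chi,g-1\in H^\infty$, whose $H^3$ norms are
$O(|\kappa|^{-1})$ and $O(\kappa^{-2})$ respectively. They are analytic in
$k$ and in $u\in H^3$, and $2k\chi\to-u$ in $L^2$ as $k\to+\infty$.
\item[(ii)] There is a nowhere vanishing solution of $\cH\psi=0$ with
$\psi(0)=1$ and
\begin{equation}\label{psi}
\psi_x/\psi=k+\chi,\qquad \psi_y/\psi=i(k^2+\chi_x+2k\chi+\chi^2+u).
\end{equation}
If $\tilde\psi$ is a nowhere vanishing $C^3$ solution, and
$\tilde\chi=\tilde\psi_x/\tilde\psi-k$ lies in $L^2$ with
$\sup|\tilde\chi|<|\kappa|$, then $\tilde\psi$ is a multiple of $\psi$.
\item[(iii)] The function $F(k)=\int\chi^2$ has derivative $\int(g-1)h$
with respect to $u$ in the direction $h$. Moreover $g^\sharp=g$,
$F^\sharp=F$, and
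\begin{equation}\label{g}
g_{xx}-ig_y=2\big((k+\chi)g\big)_x,\qquad
g=c(k)\,\psi(z,k)\overline{\psi(z,-\bar k)}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the contraction principle in the algebra $H^3$. For
the higher regularity, note that the solution maps are analytic and commute
with translations. The translates of $u$ depend smoothly in $H^3$ on the
shift, so the same holds for $\chi$ and $g-1$.

The equation for $\chi$ gives $\cD_k\chi=-(u+\chi^2)_x$. This is the
compatibility condition for (\ref{psi}), and (\ref{psi}) implies
$\cH\psi=0$. The function $\tilde\chi$ obeys the same differential
equation, so a Fourier transform gives $\tilde\chi=-T_k(u+\tilde\chi^2)$.
Then $\tilde\chi-\chi=-T_k((\tilde\chi+\chi)(\tilde\chi-\chi))$, which
forces $\tilde\chi=\chi$. Thus $\tilde\psi/\psi$ depends only on $y$, and
it is constant because both functions are solutions.

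The variation of $\chi$ satisfies $\dot\chi+2T_k(\chi\dot\chi)=-T_kh$.
Since $\chi=\chi g+2\chi T_k^t(\chi g)$,
\[
\dot F=2\int\chi\dot\chi
=2\int\chi g\,\big(\dot\chi+2T_k(\chi\dot\chi)\big)
=-2\int\chi g\,T_kh=\int(g-1)h .
\]
The first equation in (\ref{g}) is the differential form of the equation
for $g$. It says that $\overline{g/\psi}$ is annihilated by $\cH$. By (ii)
this function is a multiple of $\psi(z,-\bar k)$, which is the second
equation. As $g\to1$ at infinity, $g^\sharp=g$. Integrating the derivative
of $F$ along the segment from $0$ to $u$ gives $F^\sharp=F$.
\end{proof}

\begin{lemma}\label{symbol}
Let $A=\sum a_j\D^j$, with $a_j\in C_b^\infty$, commute with $\cH$. Then
$a_j-c_j\in H^\infty$ for some constants $c_j$, and $A\psi=P(k)\psi$ on
$U$, where $P(k)=\sum c_jk^j$. If $P=0$, then $A=0$.
\end{lemma}
\begin{proof}
The function $f=A\psi/\psi=\sum a_j(\D+k+\chi)^j1$ lies in $C_b^\infty$ and
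satisfies $\cD_kf+2\chi f_x=0$. Hence the bounded function
$f_x+2T_k(\chi f_x)$ is annihilated by $\cD_k$. Its Fourier transform is
supported at the origin, so it is a constant. This constant is the limit of
$f_x$ at infinity, and it vanishes because $f$ is bounded. Therefore
$f_x\in L^2$ and
$\|f_x\|_2\le|\kappa|^{-1}\|\chi\|_\infty\|f_x\|_2$. Thus $f_x=0$, and then
$f_y=0$.

Now $f-\sum a_jk^j\in H^\infty$ for each $k\in U$, and interpolation in $k$
gives the first two claims. For the last, the top order term of
$[\cH,A]=0$ shows that the leading coefficient of $A$ is independent of
$x$. If it lies in $H^\infty$, it is zero.
\end{proof}

We call $P$ the \emph{symbol} of $A$. For a localized GDI solution the
symbol of $\cL$ is monic, $P^\sharp=(-1)^nP$, and $\cL$ is determined by
$u$ and $P$.

\section{The perturbation determinant}

In this section $u$ need not solve any equation. For $\kappa\ge0$ and
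$0<\Lambda\le\infty$ let
\begin{equation}\label{green}
\begin{aligned}
G^\Lambda(z)&=-\frac1{2\pi e_k(z)}\int_k^{k+i\Lambda\sgn y}e_q(z)\,dq\\
&=-\frac{i}{2\pi}\int_0^{\Lambda\sgn y}
e^{i\xi(x-2\nu y)-i\xi^2y-2\kappa\xi y}\,d\xi .
\end{aligned}
\end{equation}
For $\kappa>0$ this is the convolution kernel of the multiplier
$1_{|\xi|<\Lambda}/\sigma_k$, as one sees by integrating first in $\eta$.
In particular $G=G^\infty$ is a fundamental solution of $\cD_k$. We write
$\gS^p$ for the Schatten classes and $\det_p$ for the regularized
determinants \cite{si}.

We need the following case of \cite[Proposition 1]{fs}. Let $T_{(\omega)}$,
$-3/2\le\re\omega\le0$, be an analytic family of operators in the sense of
Stein. Suppose it is bounded on $L^2$ for $\re\omega=0$, and from $L^1$ to
$L^\infty$ for $\re\omega=-3/2$, with bounds growing at most exponentially
in $\im\omega$. Then
$\|\rho_1T_{(-1)}\rho_2\|_{\gS^3}\le C\|\rho_1\|_3\|\rho_2\|_3$, where $C$
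depends only on those bounds.

\begin{lemma}\label{kernel}
With constants independent of $k$ and $\Lambda$,
\begin{align}
|G^\Lambda(z)|&\le C\min\big(\Lambda,|y|^{-1/2},(\kappa|y|)^{-1}\big),
\label{k1}\\
|G^\Lambda(z)G^\Lambda(-z)|&\le
C|y|^{-1/2}\min\big(|y|^{-1/2},|x-2\nu y|^{-1}\big),\label{k2}\\
\|\rho_1G^\Lambda\rho_2\|_{\gS^3}&\le C\|\rho_1\|_3\|\rho_2\|_3
\qquad(\kappa>0).\label{k3}
\end{align}
If $\rho_1,\rho_2$ are bounded and compactly supported, then
$\rho_1G^\Lambda\rho_2$ is continuous in $\gS^3$ as a function of
$(k,\Lambda)$, including $\kappa=0$ and $\Lambda=\infty$. It tends to $0$
as $k\to+\infty$, uniformly in $\Lambda$.
\end{lemma}
\begin{proof}
The amplitude in (\ref{green}) is monotone and at most $1$. Van der
Corput's second derivative test gives the bound $|y|^{-1/2}$, and the other
bounds in (\ref{k1}) are immediate. The phase has derivative
$x-2\nu y-2\xi y$, with $\xi y\ge0$. So when $x-2\nu y<0$ the first
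derivative test gives $|G^\Lambda|\le C/|x-2\nu y|$. This applies to one of
$\pm z$, which proves (\ref{k2}).

For (\ref{k3}), let $T_{(\omega)}$ have kernel
$|y|^{-\omega-1}G^\Lambda/\Gamma(-\omega)$. For $\re\omega=-3/2$ this is
bounded by $C/|\Gamma(-\omega)|$. For $0<\pm\xi<\Lambda$ its symbol is
$\mp i(\mp i\sigma_k)^\omega$. Since $\re(\mp i\sigma_k)=2\kappa|\xi|>0$,
the symbol is bounded by $e^{\pi|\im\omega|/2}$ when $\re\omega=0$.

Finally let the $\rho_j$ be bounded with compact support. The part of the
kernel with $\delta<|y-y'|\le2\delta$ has Hilbert-Schmidt norm $O(1)$ and,
by Schur's test, operator norm $O(\delta^{1/2})$. Its $\gS^3$ norm is thus
$O(\delta^{1/6})$, which is summable over small dyadic $\delta$. Dominated
convergence in $\gS^2$ handles the rest of the kernel.
\end{proof}

\begin{pro}\label{schur}
For every real $u\in H^\infty$ the function
\[
\Delta(k)=\exp\Big(-\frac1{2\pi}\int_0^\infty F(k+t)\,dt\Big),
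\qquad k\in U_+,
\]
extends holomorphically to $\re k>0$, and there $|\Delta|\le1$. If also
$u\in L^{3/2}$, then $\Delta$ is continuous up to the imaginary axis.
\end{pro}
\begin{proof}
Suppose first that $u\in C_c^\infty$. Put $\rho=|u|^{1/2}$ and write
$u=J\rho^2$ with $J=\pm1$. On $L^2(\operatorname{supp}u)$ let
$K=J\rho G^\Lambda\rho$, and define
\[
\Delta_\Lambda={\det}_3(1+K)\,e^{-I/2},\qquad
I=\iint u(z)u(z')G^\Lambda(z-z')G^\Lambda(z'-z).
\]
By Lemma \ref{kernel}, $\Delta_\Lambda(k)$ is holomorphic for $\kappa>0$,
is continuous in $(k,\Lambda)$ up to $\kappa=0$ and $\Lambda=\infty$, and
tends to $1$ as $k\to+\infty$. For finite $\Lambda$ the operator $K$ is
Hilbert-Schmidt and $\Delta_\Lambda=\det_2(1+K)$.

\emph{The bound.} Let $\Lambda<\infty$ and $\kappa>0$. Split
$1_{|\xi|<\Lambda}/\sigma_k=Y-iA_++iA_-$, where $Y$ is the real part and
\[
A_\pm=2\kappa|\xi|\,|\sigma_k|^{-2}\,1_{0<\pm\xi<\Lambda}.
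\]
We use the same letters for these multipliers with a factor $\rho$ on each
side. Then $A_\pm\ge0$ are trace class, their symbols being integrable, and
$Y$ is self-adjoint and Hilbert-Schmidt. Put $K(s)=J(Y-iA_++sA_-)$, so that
$K=K(i)$. The operator $K(-i)$ comes from the symbol
$1_{|\xi|<\Lambda}/(\re\sigma_k+2i\kappa|\xi|)$, whose kernel is bounded
and vanishes for $y<0$. It is thus a Volterra operator, and
$\det_2(1+K(-i))=1$.

Compress by a finite rank orthogonal projection commuting with $J$. For
$\epsilon>0$ the polynomial $f(s)=\det(J+Y-i(A_++\epsilon)+sA_-)$ has no
zeros with $\im s\le0$, because there the matrix has negative definite
imaginary part. Hence $|f(i)|\le|f(-i)|$. Also
$\tr(K(i)-K(-i))=2i\tr JA_-$ is imaginary. Letting $\epsilon\to0$ and then
removing the compression, we get
\[
|\Delta_\Lambda|\le|{\det}_2(1+K(-i))|=1 .
\]
So $|\Delta_\infty|\le1$ as well.

\emph{The logarithmic derivative.} Let $k$ be real and large, so that
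$\|K\|\le1/2$. Conjugation by $e_k$ does not change the determinant, and
by (\ref{green})
\[
\D_k(e_kG^\Lambda)=\frac1{2\pi}\big(e_k-e_{k+i\Lambda\sgn y}\big).
\]
Therefore $\Delta_\Lambda'/\Delta_\Lambda=-\tr\big((1+K)^{-1}K(E_0+E_1)\big)$,
where $E_0$ has kernel $J\rho(z)\rho(z')/2\pi$ and the kernel of $E_1$ is
bounded by $Ce^{-2k\Lambda|y-y'|}$. We have
$\|E_1\|_{\gS^2}^2=O(\Lambda^{-1})$ and $\|K\|_{\gS^2}^2=O(\ln\Lambda)$, so
$E_1$ does not contribute as $\Lambda\to\infty$. Thus
\[
\frac{\Delta_\infty'}{\Delta_\infty}=\frac1{2\pi}\int u(m-1),
\qquad\text{where } m=1-G*(um).
\]

By (\ref{k1}) the Neumann series for $m$ converges in $C^3_b$ for large
$k$, and $m-1$ is small there. We have $\cD_km=-um$ and
$m_x=-T_k(um)\in L^2$, so Lemma \ref{wave}(ii) gives $m_x/m=\chi$. The set
$\{|\sigma_k|<t\}$ has area $\pi t^2/2k$, and
$\widehat{um}\in L^2\cap L^\infty$. Hence
$\widehat{um}/\sigma_k\in L^{4/3}$, and $m-1\in L^4$ by the
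Hausdorff-Young inequality. It follows that $h=m-1-\ln m$ is in $L^2$, and
a computation gives
\[
\cD_kh=\chi^2-u(m-1)\in L^1 .
\]
Since $1/\sigma_k$ is not square integrable near $0$, the continuous
function $\sigma_k\hat h$ vanishes at $0$. That is, $\int u(m-1)=F$.
Consequently $\Delta_\infty=\Delta$ for large real $k$, and so on $U_+$.

\emph{General potentials.} Approximate $u$ in $H^3$ by real
$u_j\in C_c^\infty$. The corresponding functions $\Delta$ converge on $U_+$
and are bounded by $1$, so Vitali's theorem gives the extension. If
$u\in L^{3/2}$, arrange convergence in $L^{3/2}$ too. By (\ref{k3}) the
operators $K$ converge in $\gS^3$, uniformly in $k$. The right side of
(\ref{k2}) is bounded in weak $L^{3/2}$ uniformly in $\nu$, so by the weak
Young inequality the integrals $I$ also converge uniformly. Thus $\Delta$
is a uniform limit of functions continuous on the closed half-plane.
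\end{proof}

\section{Reduction to Gel'fand-Dickey I}

Now let $(u,\cL)$ be a localized GDI solution of order $n$ with symbol $P$.

\begin{pro}\label{poly}
On $U$ the function $P'(k)F(k)$ coincides with a polynomial $\Pi(k)$.
Moreover, for almost all real $(q,\xi)$,
\begin{equation}\label{shell}
\big(P(iq+i\xi)-P(iq)\big)\,\hat u(\xi,-\xi^2-2q\xi)
=-i\xi\big(\Pi(iq)+o(1)\big)
\end{equation}
as $\xi\to0$, uniformly for bounded $q$.
\end{pro}
\begin{proof}
Write $\cL=P(\D)+\sum_{j<n}v_j\D^j$ with $v_j\in H^\infty$, and put
$v(k)=\sum v_jk^j$. Expanding $\cL\psi/\psi=P(k)$ gives
\[
\frac{P(k+\D)-P(k)}{\D}\,\chi+v(k)+\cN(k)=0 .
\]
Here $\cN(k)$ is a sum of products of at least two functions of $H^\infty$,
so it is integrable. Apply $\cD_k$, use $\cD_k\chi=-(u+\chi^2)_x$, and take
Fourier transforms:
\begin{equation}\label{key}
\sigma_k\hat v(k)-\big(P(k+i\xi)-P(k)\big)\hat u
=\big(P(k+i\xi)-P(k)\big)\widehat{\chi^2}-\sigma_k\hat\cN(k).
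\end{equation}
The left side is a polynomial in $k$ of degree at most $n$. The right side
is continuous in $\zeta$, and near $\zeta=0$ it equals
\begin{equation}\label{lin}
i\xi P'(k)F(k)+(\eta-2ik\xi)\,n_0(k)+o(|\zeta|),\qquad n_0(k)=\int\cN(k).
\end{equation}

Take the divided difference in $k$ at any $n+2$ points of $U$. It
annihilates the left side of (\ref{key}), hence the part of (\ref{lin})
that is linear in $\zeta$. So $n_0$ and $P'F-2kn_0$ are polynomials of
degree at most $n$, and $P'F$ is a polynomial.

By Lagrange interpolation, the left side of (\ref{key}) then has the
expansion (\ref{lin}) for all complex $k$, uniformly on compact sets, with
$\Pi$ in place of $P'F$. Choosing $k=iq$ and $\eta=-\xi^2-2q\xi$ makes
$\sigma_k$ vanish and gives (\ref{shell}).
\end{proof}

For the rest of the section we assume one of the following conditions:
\begin{enumerate}
\item[(A)] every zero of $P'$ on the imaginary axis is simple;
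\item[(B)] $u\in L^{3/2}(\R^2)$.
\end{enumerate}

\begin{pro}\label{blaschke}
$\Delta$ is a finite Blaschke product: $\Delta=s/\tilde s$, where
$s=\prod_{j=1}^N(k-p_j)$, $\tilde s=\prod_{j=1}^N(k+\bar p_j)$ and
$\re p_j>0$.
\end{pro}
\begin{proof}
The function $2\pi\Delta'/\Delta=F=\Pi/P'$ is rational and $O(k^{-2})$ at
infinity. It is real on the imaginary axis because $F^\sharp=F$. Hence
$\Delta$ continues holomorphically to infinity, with value $1$, and across
the axis away from the poles of $F$. Its modulus is constant on each
interval into which those poles divide the axis. Under (B), continuity
gives $|\Delta|=1$ on the whole axis.

Under (A) we claim that $F$ has no pole on the axis. Let $P'(i\nu)=0$. The
function $q\mapsto i^{-n}(P(iq+i\xi)-P(iq))/\xi$ is real. By the implicit
function theorem it has a zero $q(\xi)$ near $\nu$ for every small $\xi$.
If $\Pi(i\nu)\ne0$, then (\ref{shell}) gives $|\hat u|\ge c/|q-q(\xi)|$ for
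$(q,\xi)$ near $(\nu,0)$. As $d\xi\,d\eta=2|\xi|\,d\xi\,dq$, this
contradicts $u\in L^2$. So $\Pi(i\nu)=0$, which proves the claim.

In both cases $\Delta$ is continuous on the closed half-plane, including
infinity, and is unimodular on its boundary. The result follows.
\end{proof}

The next lemma expresses the extremality of Blaschke products.

\begin{lemma}\label{pick}
For small real $\epsilon$ let $\Delta_\epsilon$ be holomorphic and bounded
by $1$ in $\re k>0$. Suppose that $\Delta_0=B=s/\tilde s$ is as above, with
no zeros in $U_+$, and that
$\varphi=B^{-1}\D_\epsilon\Delta_\epsilon|_{\epsilon=0}$ exists on $U_+$.
Then $\varphi=p/(s\tilde s)$ for a polynomial $p$ of degree at most $2N$,
and $\varphi^\sharp=-\varphi$.
\end{lemma}
\begin{proof}
By Pick's theorem the kernel
$Q_\epsilon(k,l)=(1-\Delta_\epsilon(k)\overline{\Delta_\epsilon(l)})/(k+\bar l)$
is positive semi-definite. The kernel $Q_0$ is the reproducing kernel of
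${\cal M}=\{p/\tilde s:\deg p<N\}$. Let ${\cal M}^\perp$ be the space of
finitely supported measures on $U_+$ that annihilate $\cal M$. On
${\cal M}^\perp$ the quadratic form of $Q_\epsilon$ is non-negative, and it
vanishes at $\epsilon=0$. Its derivative is therefore zero. By polarization
the kernel
\[
\dot Q(k,l)=-B(k)\overline{B(l)}\,
\frac{\varphi(k)+\overline{\varphi(l)}}{k+\bar l}
\]
vanishes on ${\cal M}^\perp\times{\cal M}^\perp$.

Take distinct $l_0,\dots,l_N\in U_+$. There is a measure
$\sum c_j\delta_{l_j}\in{\cal M}^\perp$ with all $c_j\ne0$. The function
$\sum\bar c_j\dot Q(k,l_j)$ is annihilated by ${\cal M}^\perp$, so it lies
in $\cal M$. This means that
\begin{equation}\label{pk}
\varphi(k)\beta(k)+\sum_j\frac{\overline{c_jB(l_j)\varphi(l_j)}}{k+\bar l_j}
=\frac{p_1(k)}{s(k)},\qquad
\beta(k)=\sum_j\frac{\overline{c_jB(l_j)}}{k+\bar l_j},
\end{equation}
with $\deg p_1<N$. From $\sum\bar c_jQ_0(k,l_j)=0$ we get
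$B\beta=\sum\bar c_j/(k+\bar l_j)$, which is regular at the zeros of
$\tilde s$. Hence $\beta$ is a non-zero multiple of
$\tilde s/\prod(k+\bar l_j)$. Solving (\ref{pk}) for $\varphi$ gives the
stated form. The residue of (\ref{pk}) at $-\bar l_0$ gives
$\varphi(-\bar l_0)+\overline{\varphi(l_0)}=0$, and $l_0$ was arbitrary.
\end{proof}

We can now produce an intertwining operator.

\begin{pro}\label{inter}
There is a monic differential operator $W$ such that
\[
\cH W=W\cH_0,\qquad \cL W=WP(\D),\qquad W^\dagger W=r(\D),
\]
where $r$ is a polynomial without imaginary zeros. The coefficients of $W$
lie in $C_b^\infty$ and have limits as $|z|\to\infty$, and
$We_k\not\equiv0$ for all $k\in\C$.
\end{pro}
\begin{proof}
Apply Lemma \ref{pick} to the determinants of $u+\epsilon h$, with real
$h\in C_c^\infty$. By Lemma \ref{wave}(iii), $2\pi\varphi'=\int(g-1)h$ on
$U_+$. This holds on all of $U$, because $\varphi^\sharp=-\varphi$ and
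$g^\sharp=g$. Since $h$ is arbitrary, $g(z,\cdot)-1$ belongs for each $z$
to the finite dimensional space
\[
{\cal R}=\{p/(s\tilde s)^2:\deg p\le4N-2\}.
\]
The function $f=(k+\chi)g-k$ lies in $H^\infty$ for each $k\in U$, and
$2f_x=g_{xx}-ig_y$ by (\ref{g}). So $f(z,\cdot)\in\cal R$ too. By
interpolation, the coordinates of $g-1$ and $f$ in a basis of $\cal R$ are
in $H^\infty$. Thus $\chi=(k+f)/g-k$ is rational in $k$. It is holomorphic
for large $|k|$, uniformly in $z$, and $\chi=-u/2k+O(k^{-2})$ by Lemma
\ref{wave}(i).

The equations $\cL\psi=P(k)\psi$ and $\cH\psi=0$ give a first order linear
system in $x$ and $y$ for $(\psi,\dots,\D^{n-1}\psi)$, with coefficients
polynomial in $k$. The value of this vector at $z=0$ is rational in $k$.
Hence $\psi$ extends meromorphically to $\C$, and there is a monic
polynomial $p_0(k)$ such that $w=p_0\psi/e_k$ is entire in $k$ for all $z$.
Take $p_0$ of the least possible degree $M$. By (\ref{psi}), $\psi/e_k$ is
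holomorphic at $k=\infty$, with value $1$. So $w(z,k)$ is a monic
polynomial of degree $M$ in $k$. It does not vanish identically in $z$ at
any $k$, by the minimality of $p_0=w(0,\cdot)$. Let $W=w(z,\D)$, with the
coefficients on the left. Then $We_k=p_0\psi$, which gives the two
intertwining relations.

By (\ref{g}), $ww^\sharp=r(k)g$ with $r$ independent of $z$. Letting
$z\to\infty$, we see that $r=\lim ww^\sharp$ is a polynomial of degree
$2M$. For imaginary $k$ we have $|w|^2=rg$, and $g$ has no pole there, so
$r(k)\ne0$.

The limit points of $w(z,\cdot)$ as $z\to\infty$ are monic divisors of $r$.
These are finite in number and the exterior of a disc is connected, so $w$
has a limit $w_\infty$, with $w_\infty w_\infty^\sharp=r$. By (\ref{psi}),
for each $k\in U$ the gradient of $w$ is $w$ times a vector with entries in
$H^\infty$. Hence all derivatives of the coefficients of $W$ are bounded
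and tend to zero. Finally $W^\dagger W$ commutes with $\cH_0$ and has
symbol $r$, so it equals $r(\D)$ by Lemma \ref{symbol}.
\end{proof}

\section{Vectorial Darboux transformations of the vacuum}

A \emph{heat quasipolynomial} with exponent $k$ is a solution of
$\cH_0b=0$ that is a polynomial times $e_k$. Its degree is the degree in
$x$ of that polynomial. Let $\gB$ be a finite dimensional space of sums of
heat quasipolynomials with exponents in $\re k>0$, and let
$b=(b_1,\dots,b_\ell)^t$ be a basis. Put
\begin{equation}\label{gram}
\begin{gathered}
\Omega=\int_{-\infty}^xb\otimes b^\dagger\,dx',\qquad
u_\gB=2\D^2\ln\det\Omega,\\
R(x,x')=b(x')^\dagger\Omega(x)^{-1}b(x),\qquad
\cV f=f-\int_{-\infty}^xR(x,x')f(x')\,dx'.
\end{gathered}
\end{equation}
This is the transformation of \cite[Corollary 1 and Propositions 3, 4]{lm}
with zero integration constant. The matrix $\Omega$ is positive definite,
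and for $\re k>0$ the function $\cV e_k$ solves $\cH\psi=0$ with $u=u_\gB$.

For fixed $y$, the kernel of $\cV$ on functions decaying exponentially as
$x\to-\infty$ is exactly $\gB$. Indeed $\cV b_j=0$. If $\cV f=0$, then the
vector $\int_{-\infty}^xf\bar b$ determines $f$ and solves a first order
linear system of size $\ell$, so the kernel has dimension at most $\ell$.

Choose a monic polynomial $d$, with zeros in $\re k<0$, such that $\gB$ is
contained in
\[
\gE=\{f:\cH_0f=0,\ d^\sharp(\D)f=0\}.
\]
Give $\gE$ the scalar product of $L^2(-\infty,0)$ at $y=0$. Translation by
$z$ acts on $\gE$ as $\exp(x\D+iy\D^2)$. Let $\gB_z$ and $\omega(z)$ be the
translates of $\gB$ and of $b_1\wedge\dots\wedge b_\ell$. Then
\begin{equation}\label{wedge}
\det\Omega(z)=\|\omega(z)\|^2 .
\end{equation}
Using an orthonormal basis of $\gB_z$, one sees that $R(x,x+\cdot)$ is a
smooth function of the point $\gB_z$ of the Grassmannian of $\gE$.

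\begin{defi}
The space $\gB$ is admissible if $\gB=\bigoplus_a\gB_a$, where the $k_a$
are distinct, $\gB_a$ consists of heat quasipolynomials with exponent
$k_a$, and $e_{k_a}\notin\gB_a$. We then call $u_\gB$ a multi-lump. If
$0<j_1<\dots<j_{\ell_a}$ are the degrees occurring in $\gB_a$, its type is
the partition $\lambda_a$ with parts $j_i-i+1$.
\end{defi}

For a single exponent, part (i) below is essentially in \cite{cz}. Part
(iii) is the GDI reduction of \cite[Proposition 8]{lm}, which we prove in
the form needed here.

\begin{pro}\label{direct}
Let $\gB$ be admissible, and put $z_a=x+2ik_ay$.
\begin{enumerate}
\item[(i)] $u_\gB=2\D^2\ln\tau$, where $\tau$ is a positive polynomial
whose homogeneous part of top degree is $\prod_a|z_a|^{2|\lambda_a|}$. In
particular $u_\gB\in H^\infty\cap L^{3/2}$.
\item[(ii)] The function $u_\gB$ determines $\gB$.
\item[(iii)] If $P$ is monic of degree $n\ge1$, $P^\sharp=(-1)^nP$ and
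$P(\D)\gB\subset\gB$, then $u_\gB$ is the potential of a localized GDI
solution with symbol $P$.
\end{enumerate}
\end{pro}
\begin{proof}
On the polynomial factors in $\gB_a$, translation acts, up to the scalar
$e_{k_a}(z)$, as $\exp(z_aD+iyD^2)$, where $D$ is differentiation. The
total degree of the wedge of a basis can be lowered by at most
$|\lambda_a|$. The derivations induced by $D$ and $D^2$ lower it by $1$ and
$2$. So the translated wedge is a polynomial in $z$ of degree at most
$|\lambda_a|$, and its part of that degree is a multiple of
$z_a^{|\lambda_a|}\,1\wedge x\wedge\dots\wedge x^{\ell_a-1}$. The multiple
is non-zero because the Wronskian of the monomials $x^{j_i}$ is a non-zero
multiple of $x^{|\lambda_a|}$. As $|z_a|$ is comparable to $|z|$,
(\ref{wedge}) proves (i). We also see that $\gB_z$ tends at infinity to
$\gB_\infty=\bigoplus_a\ker(\D-k_a)^{\ell_a}$, and that all derivatives of
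$z\mapsto\gB_z$ are $O(|z|^{-2})$.

For (ii), write $\cV e_k=\mu(z,k)e_k$, where
$\mu=1-\int_{-\infty}^0R(x,x+t)e^{kt}dt$. This is rational in $k$, with
poles in $\re k<0$. Its limit as $z\to\infty$ is the corresponding function
for $\gB_\infty$. That function equals $1$ at $k=\infty$, has poles of
order at most $\ell_a$ at the points $-\bar k_a$ only, and vanishes to
order $\ell_a$ at $k_a$. It is therefore
\[
\mu_\infty=\prod_a\Big(\frac{k-k_a}{k+\bar k_a}\Big)^{\ell_a}.
\]
For large real $k$, Lemma \ref{wave}(ii) shows that $\mu e_k$ is a multiple
of $\psi$. Hence $u_\gB$ determines $\mu/\mu_\infty$. Since
$e_{k_a}\notin\gB$, we have $\mu(\cdot,k_a)\not\equiv0$. So the poles of
$\mu/\mu_\infty$ in $\re k>0$ are exactly the $k_a$, with orders $\ell_a$.
Thus $u_\gB$ determines $\mu_\infty$, then $\mu$ and $R$, and then $\gB$.

For (iii), let $M=\deg d$, and let $[f,h]$ be the Lagrange bracket, defined
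by $\D[f,h]=\bar h\,d(\D)f-f\,\overline{d^\sharp(\D)h}$. With
$\alpha=\Omega^{-1}b$ put
\[
Wf=d(\D)f-\sum_j\alpha_j[f,b_j].
\]
This monic differential operator agrees with $\cV d(\D)$ on $\gE$ and on
the $e_k$ with $\re k>0$. Hence $\cH W=W\cH_0$. Its coefficients are smooth
functions of $\gB_z$, so they have limits at infinity and their derivatives
tend to zero.

For fixed $y$, the kernel of $W$ contains the $\ell$-dimensional subspace
$d(\D)^{-1}\gB$ of $\gE$. It also contains the subspace of $\ker d(\D)$ on
which the brackets with $\gB$ vanish. These brackets are constant in $x$,
so this subspace has dimension at least $M-\ell$, and the two subspaces
span $\ker W$. Both are invariant under $P(\D)$, the second because
$[P(\D)f,h]=[f,P^\sharp(\D)h]$ on $\ker d(\D)\times\gE$. Hence
$WP(\D)=\cL W$ for a monic differential operator $\cL$. It commutes with
$\cH$, has coefficients in $C_b^\infty$, and tends to $P(\D)$ at infinity.
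By Lemma \ref{symbol}, $\cL-(-1)^n\cL^\dagger=0$.
\end{proof}

We come to the main result.

\begin{Th}\label{main}
Let $(u,\cL)$ be a localized GDI solution of any order, with symbol $P$.
Suppose that the imaginary zeros of $P'$ are simple, or that
$u\in L^{3/2}(\R^2)$. Then $u=u_\gB$ for exactly one admissible space
$\gB$, and $P(\D)\gB\subset\gB$. Conversely, every admissible space
invariant under $P(\D)$ gives such a solution.
\end{Th}
\begin{proof}
Uniqueness and the converse are in Proposition \ref{direct}. For existence
take $W$, of order $M$, from Proposition \ref{inter}. If $M=0$ then $u=0$,
so let $M>0$. Factor $r=d^\sharp d$, with $d$ monic and its zeros in
$\re k<0$, and define $\gE$ from this $d$.

\emph{A unitary operator.} For each $y$ the operator $\cV=Wd(\D)^{-1}$ is
an isometry of $L^2(\R)$, because $W^\dagger W=r(\D)$. It is norm
continuous in $y$, and as $y\to\infty$ it tends to the unitary operator
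$w_\infty(\D)d(\D)^{-1}$. The projections $1-\cV\cV^\dagger$ are then norm
continuous and tend to $0$, so they all vanish.

Let $E$ solve $d(\D)E=0$ with $E^{(j)}(0)=\delta_{j,M-1}$ for $j<M$. Then
$\cV f=f-\int_{-\infty}^xR(x,x')f(x')dx'$, where $R(x,x')=-W_xE(x-x')$. For
fixed $y$ write
\[
R(x,x')=\sum_{j=1}^\ell\alpha_j(x)\overline{b_j(x')}
\]
with $\ell$ minimal. Then $b_j\in\ker d^\sharp(\D)$ and
$\alpha_j\in W\ker d(\D)\subset\ker W^\dagger$. Being independent solutions
of an ordinary differential equation, the $\alpha_j$ are independent on
every interval. The identity $\cV\cV^\dagger=1$ reads
\[
R(x,x')=\int_{-\infty}^{x'}R(x,t)\overline{R(x',t)}\,dt,\qquad x>x'.
\]
Comparing the coefficients of $\alpha_j(x)$ gives $b=\Omega\alpha$. So $R$
has the form (\ref{gram}). Consequently the span of the $b_j$ is the kernel
of $\cV$ on $\ker d^\sharp(\D)$, which is
\[
d(\D)\{f\in\gE:Wf=0\text{ at this }y\}.
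\]

\emph{Dependence on $y$.} For $f\in\gE$ the function $Wf$ is annihilated by
both $\cH$ and $W^\dagger$. Its first $M-1$ derivatives in $x$, together
with itself, therefore obey a linear system in $y$. If $Wf$ vanishes for
one $y$, it vanishes for all $y$. Thus the $b_j$ can be taken to be a basis
of a fixed space $\gB\subset\gE$. It is invariant under $P(\D)$ because
$WP(\D)=\cL W$. It contains no $e_k$ because $We_k\not\equiv0$.

If $w_{M-1}$ is the coefficient of $\D^{M-1}$ in $W$, then $\cH W=W\cH_0$
gives $u=-2\D w_{M-1}$. On the other hand
$\D\ln\det\Omega=R(x,x)=-w_{M-1}+\text{const}$. Hence $u=u_\gB$.

\emph{Splitting by exponents.} We have
$\Omega_y=i(b_x\otimes b^\dagger-b\otimes b_x^\dagger)$, so
\[
\D_y\ln\det\Omega=2\im\D_{x'}R(x,x')\big|_{x'=x}.
\]
Both components of the gradient of $\ln\det\Omega$ are thus fixed affine
functions of the coefficients of $W$, and they have limits at infinity.
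Along any line $z=t(\cos\theta,\sin\theta)$, (\ref{wedge}) gives
$\ln\|\omega(z)\|=ct+o(|t|)$, with the same $c$ as $t\to+\infty$ and as
$t\to-\infty$.

Choose $\theta$ so that $\gamma(k)=\re(k\cos\theta+ik^2\sin\theta)$
separates the zeros of $d^\sharp$. This is possible because $\re k$ and
$\im k^2$ determine $k$ in the right half-plane. Let $S$ act on $\gE$ as
$\gamma(k)$ on the quasipolynomials with exponent $k$, and on
$\bigwedge^\ell\gE$ as a derivation. The slope of $\ln\|\omega\|$ at
$+\infty$ is the largest eigenvalue of $S$ present in $\omega(0)$, and the
slope at $-\infty$ is the smallest. They agree, so $\omega(0)$ is an
eigenvector. Hence $S\gB\subset\gB$, and $\gB$ is the direct sum of its
components with a single exponent. It is therefore admissible.
\end{proof}

It remains to count the invariant spaces. A partition is an
\emph{$m$-core} if it has no hook of length $m$. Let $\delta_m(\lambda)$ be
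the number of its boxes with hook length less than $m$. The combinatorics
below is the familiar one of the cells of the affine Grassmannian of
$SL_m$; compare \cite{kvl}.

\begin{Th}\label{cells}
Let $P$ be monic of degree $n\ge1$ with $P^\sharp=(-1)^nP$. Let $k_a$ be
the zeros of $P'$ with $\re k_a>0$, and $m_a-1$ their multiplicities. The
solutions of Theorem \ref{main} with symbol $P$ are in bijection with
\[
\bigsqcup_{(\lambda_a)}\ \prod_a\C^{\delta_{m_a}(\lambda_a)},
\]
where each $\lambda_a$ runs over the $m_a$-cores, including the empty one.
On the cell labelled by $(\lambda_a)$ the polynomial $\tau$ has degree
$2\sum_a|\lambda_a|$, and
\[
\int u^2=16\pi\sum_a|\lambda_a|\re k_a .
\]
In particular, a non-zero solution exists if and only if $P'$ has a zero
off the imaginary axis.
\end{Th}
\begin{proof}
Fix an exponent $k$, and let $m$ be the order of the zero of $P-P(k)$ at
$k$. The operator $X=P(\D)-P(k)$ lowers by exactly $m$ the degree of a heat
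quasipolynomial with exponent $k$, and kills those of degree less than $m$.
So there is a basis $f_0,f_1,\dots$ with $\deg f_j=j$ and $Xf_j=f_{j-m}$,
where $f_j=0$ for $j<0$.

Let $\cal S$ be the set of degrees of an invariant admissible space with
exponent $k$. Then $0\notin\cal S$, and $j-m\in\cal S$ whenever
$m\le j\in\cal S$. The boxes of its type $\lambda$ correspond to the pairs
$0\le j'<j$ with $j\in\cal S$ and $j'\notin\cal S$, the hook length being
$j-j'$. So the condition on $\cal S$ says that $\lambda$ is an $m$-core.
For $m=1$ it forces $\cal S$ to be empty.

Let $j^*$ run over the largest elements of $\cal S$ in the residue classes
modulo $m$ that meet $\cal S$. For each $j^*$ the space has a unique
element of the form
\[
f_{j^*}+\sum_{j'<j^*,\ j'\notin\cal S}c_{j^*j'}f_{j'} .
\]
These elements generate the space under $X$. Conversely, any choice of the
coefficients generates an invariant space with degree set $\cal S$. For
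each pair $(j^*,j')$ there is exactly one $j\in\cal S$ with $j\equiv j^*$
modulo $m$ and $j'<j<j'+m$. So there are $\delta_m(\lambda)$ coefficients.
With Theorem \ref{main} and Proposition \ref{direct}(i), this gives the
bijection and the degree of $\tau$.

For the last formula, Proposition \ref{direct}(i) gives
\[
u=2\sum_a|\lambda_a|\,\D^2\ln(1+|z_a|^2)+f_x,\qquad
f=O(|z|^{-2}),\quad f_x=O(|z|^{-3}).
\]
The Fourier transform of $f_x$ is continuous and vanishes at $0$. In the
coordinates $(\re z_a,\im z_a)$, the Laplacian of $\ln(1+|z_a|^2)$ is
integrable with integral $4\pi$. Writing $k_a=\kappa_a+i\nu_a$, we obtain
\[
\lim_{\xi\to0}\hat u(\xi,-\xi^2-2q\xi)
=\sum_a\frac{4\pi|\lambda_a|\kappa_a}{\kappa_a^2+(q-\nu_a)^2}.
\]
By (\ref{shell}) this limit is $-F(iq)$ whenever $P'(iq)\ne0$. Since $F$ is
rational, $4k^2F(k)\to16\pi\sum|\lambda_a|\kappa_a$ as $k\to\infty$. By
Lemma \ref{wave}(i) the same limit is $\int u^2$.
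\end{proof}

\begin{cor}\label{char}
A real $u\in H^\infty\cap L^{3/2}$ is a multi-lump if and only if $\cH$
commutes with a monic differential operator of positive order with
coefficients in $C_b^\infty$.
\end{cor}
\begin{proof}
If $\cL$ has order $n$ and commutes with $\cH$, so does
$\frac12(\cL+(-1)^n\cL^\dagger)$, and Theorem \ref{main} applies.
Conversely, given an admissible $\gB$, choose a monic $P$ with
$P^\sharp=-P$ and $P'$ proportional to
$\prod_a((k-k_a)(k+\bar k_a))^j$. For large $j$ the operator $P(\D)$ is a
scalar on each $\gB_a$, and Proposition \ref{direct}(iii) applies.
\end{proof}

\paragraph{Examples: orders three, four and five.}
Let $a>0$. For the Boussinesq I equation with $P=k^3-3a^2k$ there is one
critical point in the right half-plane, with $m=2$. The $2$-cores are the
staircases $(j,j-1,\dots,1)$. We recover the degrees $j(j+1)$ of
\cite{lwy}, and each cell has $j$ complex parameters, the number found in
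\cite{gps}. For $P=k^3+3a^2k$ only the vacuum occurs.

For $P=k^4-2a^2k^2$ the linearized system has bounded oscillating solutions
independent of $y$. Condition (A) holds nevertheless, and the localized
solutions are again labelled by the staircases at $k=a$.

For $n=5$, if $P'$ has two distinct zeros in the right half-plane, the
cells are labelled by pairs of staircases. If $P'=5(k^2-a^2)^2$, they are
labelled by the $3$-cores. The first non-empty ones are $(1)$, $(2)$,
$(1,1)$, $(3,1)$, $(2,1,1)$ and $(3,1,1)$. Their cells have complex
dimensions $1,2,2,3,3,4$, and their $\tau$-functions have degrees
$2,4,4,8,8,10$. The cell of $(2)$ contains the Johnson-Thompson lump
\cite{jt}, and no localized solution with this symbol has a
$\tau$-function of degree $6$.

\end{document}
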